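# Kosterlitz-Thouless Superconductivity of Relativistic Fermions in 2+1 Dimensions: A Proof at Large but Finite N

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the 2+1 dimensional model of charged relativistic fermions with a four-Fermi attraction of the BCS type, for which a Kosterlitz-Thouless superconducting phase has been predicted from a phase-only effective action. The model is regularized with staggered fermions and a vertex of arbitrarily short, non-zero range. Let $T_0$ be the critical temperature of the gap equation. At fixed cutoff, and for a large but finite number $N$ of flavours, we prove that the pair correlation function is bounded below by a power of the distance at every lattice temperature below $T_0$. The exponent tends to zero as $N$ grows. We also prove that this function decays exponentially above $T_0$, which locates the transition in the limit of large $N$. No derivative expansion is made, the modulus of the order parameter fluctuates freely, and the $1/N$ series is not used.

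## I. INTRODUCTION

Dirac fermions confined to a plane describe the low-energy excitations of several condensed matter systems, and it is natural to ask whether an attraction among them produces a superconductor. The answer cannot rest on an expectation value of the pair field, which the arguments of Hohenberg, Mermin and Wagner$^{1}$ exclude at non-zero temperature. What can survive is the algebraic order of Berezinskii, Kosterlitz and Thouless (KT).$^{2}$

MacKenzie, Panigrahi and Sakhi$^{3}$ proposed that this happens in a relativistic BCS model with many flavours. At strong coupling their gap equation has a non-trivial solution below $T_0=v_0/(2\log2)$, where $v_0$ is the zero-temperature gap. They argued that superconductivity sets in at a lower temperature $T_c$, which approaches $T_0$ as the number of flavours grows. Their argument keeps two derivatives in the effective action, freezes the modulus of the order parameter, and applies the KT criterion to the resulting XY model. Similar effective descriptions have been used for the closely related U(1) Gross-Neveu model,$^{4}$ and simulations of that model and of an attractive Hubbard model support the picture.$^{5}$

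Rigorous results have not reached this problem. For the classical XY model the KT phase was established by Fröhlich and Spencer,$^{6}$ and later by other methods.$^{7}$ It survives dilution,$^{8}$ and a recent preprint obtains the critical exponent.$^{9}$ These works rely on the nearest-neighbour ferromagnetic form of the interaction. A fermion determinant generates non-local many-body couplings of both signs.

For fermions, the breaking of a *discrete* symmetry at large $N$ has been proved in the two-dimensional Gross-Neveu model by Kopper, Magnen and Rivasseau,$^{10}$ and on the lattice by Fabbri and Goller.$^{11}$ The results on continuous symmetries concern zero temperature or at least three space dimensions.$^{12,13}$ We know of no earlier proof of a KT phase in which the order parameter is generated by interacting fermions.

In this paper such a proof is given for a lattice regularization of the model of Ref. 3. Throughout, "superconducting" refers to algebraic pair order. The main observation is that the determinant, unlike its logarithm, is a polynomial in the pair field with non-negative coefficients. Because of this, the fermions can only increase phase correlations at fixed modulus. We then show that the modulus stays away from zero with high probability whenever the gap equation has a non-trivial solution. Above $T_0$, a Lee-Yang property of the same polynomial turns the Schwinger-Dyson equation into a closed inequality.

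The paper is arranged as follows. In Sec. II we define the model, derive its effective action and gap equation, and state the results. In Sec. III the fluctuations of the modulus are bounded at finite $N$. Sec. IV establishes superconductivity below $T_0$ and its disappearance above $T_0$. Sec. V discusses the scope of the results, and a four-point inequality is derived in the Appendix.

## II. EFFECTIVE ACTION AND GAP EQUATION

We work on a Euclidean lattice of unit spacing with $L\times L\times N_\tau$ sites, where $L$ and $N_\tau\ge4$ are even. The temperature is $T=1/N_\tau$ and the chemical potential is zero. The fermions are antiperiodic in time, and all other boundary conditions are periodic. The staggered Dirac operator is

$$
(D\psi)_x=\frac12\sum_{\mu=0}^2\eta_\mu(x)\,(\psi_{x+\hat\mu}-\psi_{x-\hat\mu}),\qquad \eta_0=1,\quad \eta_1=(-1)^{x_0},\quad \eta_2=(-1)^{x_0+x_1}. \tag{1}
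$$

It is real and antisymmetric, and it connects even sites to odd ones. In momentum space $-D^2$ is multiplication by $\omega^2(k)=\sum_\mu\sin^2k_\mu\ge\sin^2\pi T$. Hence $G=D^{-1}$ exists and decays exponentially in space.

The action is

$$
\begin{aligned}
S&=\sum_{\alpha=1}^N\left(\bar\psi_{\uparrow\alpha}D\psi_{\uparrow\alpha}+\bar\psi_{\downarrow\alpha}D\psi_{\downarrow\alpha}\right)+\sum_x(\phi_x\bar P_x+\bar\phi_xP_x)+N\bar\phi Q\phi,\\
\bar\phi Q\phi&=\lambda\sum_x|\phi_x|^2+\kappa\sum_{\langle xy\rangle}|\phi_x-\phi_y|^2,
\end{aligned}\tag{2}
$$

with $P=\sum_\alpha\psi_{\downarrow\alpha}\psi_{\uparrow\alpha}$, $\bar P=\sum_\alpha\bar\psi_{\uparrow\alpha}\bar\psi_{\downarrow\alpha}$, $\lambda>0$ and $\kappa\geq 0$.

Eliminating $\phi$ gives the attraction $-\bar PCP/N$. The kernel $C=Q^{-1}$ has non-negative, exponentially decaying entries, and it becomes a contact interaction as $\kappa\to0$. There is no scalar self-coupling, so without the fermions $\phi$ would be a free massive field.

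Eliminating the fermions instead gives the measure

$$
d\mu\propto e^{-N\bar\phi Q\phi}\,W^N\prod_xd^2\phi_x,\qquad W=\det\left[{\cal D}+{\rm diag}(\phi,\bar\phi)\right],\qquad {\cal D}=\begin{pmatrix}0&D\\-D^T&0\end{pmatrix}. \tag{3}
$$

We will use three properties of $W$.

(i) *It is non-negative.* Group the upper components on even sites with the lower components on odd sites. The matrix then splits into two complex conjugate blocks, and $W$ is the squared modulus of the determinant of either.

(ii) *Its coefficients are non-negative.* Expand in the diagonal entries. The coefficient of $\phi^X\bar\phi^Y=\prod_{x\in X}\phi_x\prod_{y\in Y}\bar\phi_y$ is a principal minor of $\cal D$. It equals $(\det D_{X^c,Y^c})^2$ if $|X|=|Y|$, and vanishes otherwise. By Jacobi's identity and the antisymmetry of $G$,

$$
W=W(0)\sum_{|X|=|Y|}(\det G_{X,Y})^2\,\phi^X\bar\phi^Y. \tag{4}
$$

This positivity is familiar from the fermion bag method.$^{14}$

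(iii) *It has the half-plane property.* Regarded as a polynomial in independent variables $\phi_x,\bar\phi_x$, it does not vanish when all of them have positive real part. Indeed, $\cal D$ is real and antisymmetric, so the matrix in (3) then has a positive definite Hermitian part.

Our object of study is ${\cal G}_{xy}=\langle\phi_x\bar\phi_y\rangle$. By (ii) and Wick's theorem it is non-negative, as are all other moments of $\phi$ and $\bar\phi$. It is related to the Cooper pair correlation ${\cal P}_{xy}=\langle P_x\bar P_y\rangle$ by

$$
{\cal G}=C/N+C\,{\cal P}\,C/N^2 . \tag{5}
$$

Up to an exponentially decaying term, $\cal G$ is therefore the correlation function of the locally averaged pair field $CP/N$.

For constant $|\phi|=v$ one has $W=\prod_k(\omega^2+v^2)$. The gap equation is independent of $\kappa$ and reads

$$
\lambda=\Gamma(v,T)\equiv T\sum_{k_0}\int\frac{d^2k}{(2\pi)^2}\frac1{\omega^2+v^2}=\int\frac{d^2k}{(2\pi)^2}\frac{\tanh(E/2T)}{\sinh E\cosh E}, \tag{6}
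$$

where $\sinh^2E=\sin^2k_1+\sin^2k_2+v^2$. The last form defines $\Gamma$ for all real $T>0$, and its integrand decreases with $T$. Put $\lambda_0(T)=\Gamma(0,T)$ and $\lambda_c=\lambda_0(0)$. In the strong coupling régime $\lambda<\lambda_c$, we define $T_0$ by $\lambda_0(T_0)=\lambda$.

For $v,T\ll1$, Eq. (6) reduces to

$$
2T\log\left(2\cosh\frac v{2T}\right)=v_0,\qquad v_0=\frac\pi2(\lambda_c-\lambda). \tag{7}
$$

This is the gap equation of Ref. 3. The eight zeros of $\omega^2$ give $8N$ of the two-component flavours used there. In this limit the $\kappa$ term is smaller than the induced kinetic term by a factor of order $\kappa v_0$, so it acts as a regulator.

We can now state the results.

**(A)** *Let $\lambda<\lambda_c$. There are positive constants $c$, $p$ and $N_1$, depending only on $\lambda$, with the following property. If $0<\kappa\le1$ and $N\kappa^p\ge N_1$, then for every $T=1/N_\tau<T_0$ and all $x,y$ in one time slice,*

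$$
\liminf_{L\to\infty}{\cal G}_{xy}\ \ge\ c\kappa^p\,\langle\cos(\theta_x-\theta_y)\rangle^{\rm XY}_J,\qquad J=cN\kappa^p. \tag{8}
$$

The right side refers to the classical model on $\mathbb Z^2$ with weight $\exp[J\sum_{\langle xy\rangle}\cos(\theta_x-\theta_y)]$ and free boundary conditions. For all sufficiently large $J$ and $x\neq y$, that model obeys$^{6}$

$$
\langle\cos(\theta_x-\theta_y)\rangle^{\rm XY}_J\ge c_J\,|x-y|^{-\eta(J)},\qquad c_J>0,\qquad \lim_{J\to\infty}\eta(J)=0. \tag{9}
$$

The same bound with exponent $1$ holds throughout its KT phase.$^{7}$ Thus (A) gives algebraic pair order and an infinite pair susceptibility. One may keep $\kappa$ fixed, or take $\kappa=N^{-1/(2p)}$ so that the interaction tends to a contact one.

**(B)** *Let $g=g(T)=\sum_y|G_{xy}|$, evaluated at $L=\infty$. For any $N\geq1$ and $\kappa\ge0$, if*

$$
\lambda>\lambda_0(T)+4g^2/\sqrt N, \tag{10}
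$$

*then ${\cal G}_{xy}$ decays exponentially in $|x-y|$, uniformly for large $L$.*

Only finitely many lattice temperatures exceed $T_0$. Given $\lambda<\lambda_c$ and $0<\kappa\le1$, statements (A) and (B) therefore determine the phase at *every* lattice temperature $T\ne T_0$, once $N$ exceeds a single finite threshold.

## III. FLUCTUATIONS OF THE MODULUS AT FINITE N

In this section we show that below $T_0$ the modulus of $\phi_x=\rho_xe^{i\theta_x}$ is bounded away from zero on a block of sites with high probability. The bound holds whatever the moduli are outside the block, and it takes the place of the London approximation.

We first need a comparison of phases. Ginibre$^{15}$ proved that, for any integer vectors $n_i$ and any choice of signs,

$$
\int d\theta\,d\theta'\prod_i(\cos n_i\!\cdot\!\theta\pm\cos n_i\!\cdot\!\theta')\ge0. \tag{11}
$$

It follows that in every XY model with non-negative couplings

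$$
\langle\cos n\!\cdot\!\theta\,\cos n'\!\cdot\!\theta\rangle\ge\langle\cos n\!\cdot\!\theta\rangle\langle\cos n'\!\cdot\!\theta\rangle,\qquad \langle\cos n\!\cdot\!\theta\rangle\ge0. \tag{12}
$$

In particular, correlations increase with each coupling.

At fixed $\rho$, the measure (3) is an XY model with couplings $2N\kappa\rho_x\rho_y$, multiplied by $W^N$. By (i) and (ii), $W^N=\sum_nc_n(\rho)\cos n\cdot\theta$, where each $c_n$ is a polynomial in $\rho$ with non-negative coefficients. Writing $\theta_{xy}=\theta_x-\theta_y$ and applying (12) term by term, we get

$$
\langle\cos\theta_{xy}\rangle_\rho=\frac{\sum_nc_n\langle\cos\theta_{xy}\cos n\!\cdot\!\theta\rangle^{\rm XY}}{\sum_nc_n\langle\cos n\!\cdot\!\theta\rangle^{\rm XY}}\ \ge\ \langle\cos\theta_{xy}\rangle^{\rm XY}_{\{2N\kappa\rho\rho\}}. \tag{13}
$$

Next we define the blocks. Let $T_1$ be the largest lattice temperature below $T_0$, and let $\ell\ge1/T_1$ be even. Let $I$ be a box with spatial sides $\ell$ and temporal side $\min(\ell,N_\tau)$. The block $B$ is the box obtained by adding one layer to each face of $I$. If $I$ wraps around the time direction, it has only its four spatial faces. In either case at most $6|I|/\ell$ sites lie on the faces of $I$, and at most $6|I|/\ell$ bonds leave it.

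Let ${\cal D}_I$ be the operator $\cal D$ for the box $I$ closed into a torus, antiperiodic in time. Let $\Gamma_I(v)$ be the corresponding momentum average of $1/(\omega^2+v^2)$. This is a Riemann sum for (6) at a temperature not exceeding $T_1$. It is therefore bounded below by the Riemann sum at $T_1$, which tends to $\Gamma(v,T_1)$ as $\ell\to\infty$.

Since $\Gamma(0,T_1)>\lambda$, we can choose $v>0$ with $\Gamma(v,T_1)>\lambda$. We then take $\delta\in(0,v)$ small and $\ell$ large, so that

$$
\Delta\equiv(v^2-\delta^2)\Gamma_I(v)-\lambda v^2-\frac{24}\ell\left(v^2+\log\frac v\delta\right) \tag{14}
$$

is bounded below by a positive constant for all $T\le T_1$. These choices, and the constants $c_i$ below, depend only on $\lambda$.

*The modulus cannot be small everywhere in $B$.* Fix all moduli outside $I$, with $\rho\le\delta$ on $B\setminus I$. Let $U\ge0$ be the sum of the site and bond terms of $\bar\phi Q\phi$ in (2) that involve $I$, and define

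$$
\Phi(\phi_I)=\int\prod_{x\notin I}d\theta_x\;e^{-N(\bar\phi Q\phi-U)}\,W^N. \tag{15}
$$

By (i), $\Phi\ge0$. Using (ii) and expanding the exterior bond factors, we see that $\Phi$ is a polynomial with non-negative coefficients, of degree at most $N$ in each $\phi_x$ and each $\bar\phi_x$. We write $\Phi(t)$ for its value at the constant field $t>0$.

On the set $\max_I\rho\le\delta$ we have $\Phi\le\Phi(\delta)$ and $e^{-NU}\le1$. We compare this set with the window

$$
v\le\rho_x\le v+1/N,\qquad|\theta_x|\le1/(N|I|),\qquad x\in I,
$$

whose volume is of order $N^{-2|I|}$. In the window every monomial of $\Phi$ has a phase of magnitude at most $1$, so $\Phi\ge\frac12\Phi(v)$. Also $U\le|I|v^2(\lambda+24/\ell)+O(1/N)$ there, for all exterior phases. Since the integrand is non-negative everywhere, the conditional probability obeys

$$
{\rm Prob}\left(\max_I\rho\le\delta\right)\le{\rm const}\;N^{2|I|}\,e^{N|I|v^2(\lambda+24/\ell)}\,\frac{\Phi(\delta)}{\Phi(v)}. \tag{16}
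$$

To estimate the last ratio, expand each of the $N$ determinants in its diagonal entries outside $I$. Then $\Phi(t)$ is a sum, with non-negative weights independent of $t$, of products of $N$ polynomials of the form

$$
q(t)=\det({\cal D}'+t\,1_I).
$$

Here ${\cal D}'$ is $\cal D$ with some exterior rows and the corresponding columns deleted, and $1_I$ is the projection on $I$.

Add $\epsilon>0$ to the remaining exterior diagonal entries and eliminate the exterior indices, which we denote by $o$. This gives

$$
q_\epsilon(t)=\det({\cal D}'_{oo}+\epsilon)\det({\cal K}+t),\qquad{\cal K}={\cal D}'_{II}+{\cal D}'_{Io}({\cal D}'_{oo}+\epsilon)^{-1}({\cal D}'_{Io})^T. \tag{17}
$$

The symmetric part of $\cal K$ is non-negative, so $(\mathcal K+t)^{-1}$ has norm at most $1/t$. The same holds for $({\cal D}_I+t)^{-1}$. Moreover, ${\cal K}-{\cal D}_I$ is supported on the faces of $I$. The difference of the two resolvents thus has rank at most $12|I|/\ell$ and norm at most $2/t$, whence

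$$
\frac d{dt}\log q_\epsilon={\rm Tr}\,({\cal K}+t)^{-1}\ge|I|\left(2t\,\Gamma_I(t)-\frac{24}{\ell t}\right). \tag{18}
$$

Whatever the state of the exterior, it enters only through a surface term.

We integrate (18) from $\delta$ to $v$, use $\Gamma_I(t)\ge\Gamma_I(v)$, and let $\epsilon\to0$. The result is

$$
q(v)\ge q(\delta)\exp\left\{|I|\left[(v^2-\delta^2)\Gamma_I(v)-\frac{24}{\ell}\log\frac v\delta\right]\right\}.
$$

Applied to each factor of each term of $\Phi$, this bounds the right side of (16) by ${\rm const}\,N^{2|I|}e^{-N|I|\Delta}$. The event $\max_B\rho\le\delta$ includes our assumption on $B\setminus I$. For large $N$ we therefore have

$$
{\rm Prob}\left(\max_B\rho\le\delta\ \Big|\ \rho\ {\rm outside}\ B\right)\le e^{-c_1N}. \tag{19}
$$

*A large modulus spreads to its neighbours.* Let $x$ and $y$ be neighbours, and fix every modulus except $\rho_x$. Its density is proportional to $\rho_xe^{-NM\rho_x^2}Z(\rho_x)$, where $M=\lambda+6\kappa$ and $Z$ is the integral over all phases of the XY weight times $W^N$.

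We differentiate $Z$ with respect to $\rho_x$. The derivatives of the $c_n$ contribute non-negatively, and so does each bond at $x$. Keeping only the bond $\langle xy\rangle$, and using (13) with all other couplings reduced to zero, we find

$$
\frac{\partial\log Z}{\partial\rho_x}\ge2N\kappa\rho_y\langle\cos\theta_{xy}\rangle_\rho\ge\frac\partial{\partial\rho_x}\log I_0(2N\kappa\rho_x\rho_y), \tag{20}
$$

where $I_0$ is the modified Bessel function.

Thus $Z/I_0$ is non-decreasing, and replacing $Z$ by $I_0$ can only increase the probability that $\rho_x$ lies below a given value. After this replacement $\rho_x$ is distributed as $|z|$, where $z$ is a complex Gaussian variable with weight $e^{-NM|z-h|^2}$ and $h=\kappa\rho_y/M$. Hence

$$
{\rm Prob}(\rho_x<h/2)\le{\rm Prob}(|z-h|>h/2)=e^{-NMh^2/4}. \tag{21}
$$

Any two sites of $B$ are joined within $B$ by a path of at most $d=3(\ell+1)$ steps. Set

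$$
a_j=\delta\left(\frac\kappa{2\lambda+12}\right)^j,\qquad a=a_d, \tag{22}
$$

and call $B$ *good* if $\rho\ge a$ at all its sites.

Suppose $B$ is not good although $\max_B\rho>\delta$. Along a path from the maximum to a site with $\rho<a$, there must be a step from some $y$ to some $x$ with $\rho_y\ge a_j$ and $\rho_x<a_{j+1}$, for some $j<d$. There are at most $6d|B|$ such possibilities. For each of them $h\ge2a_{j+1}$, so (21) bounds its probability by $e^{-N\lambda a^2}$. Combining this with (19), we obtain

$$
{\rm Prob}\left(B\ {\rm not\ good}\ \big|\ \rho\ {\rm outside}\ B\right)\le e^{-c_1N}+6d|B|e^{-N\lambda a^2}\le e^{-c_2Na^2}, \tag{23}
$$

as soon as $Na^2$ exceeds a constant depending only on $\lambda$.

## IV. SUPERCONDUCTIVITY

We now prove (A) and (B), beginning with the low-temperature phase. By (13) and (23), the phases are at least as correlated as those of a cold XY model with rare holes. To remove the holes we use an inequality of Wells,$^{16}$ following the argument by which Dario and Garban$^{8}$ treated percolation disorder.

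Take a square $R$ in the time slice containing $x$ and $y$, tiled by the cross-sections of disjoint blocks. Each cross-section has $b=(\ell+2)^2$ sites. On $R$ introduce an auxiliary model with variables $\sigma_z\in\{0,1\}$, angles $\theta_z$, and weight

$$
\exp\Big(K\sum_{\langle zz'\rangle}\sigma_z\sigma_{z'}\cos\theta_{zz'}\Big),\qquad K=c_3\kappa Na^2,\qquad c_3=\min\left(2,\frac{c_2}{8b}\right). \tag{24}
$$

Changing one $\sigma_z$ alters this weight by a factor of at most $e^{4K}$. The probability that $\sigma$ vanishes on an entire cross-section, given its values elsewhere, is therefore at least

$$
(1+e^{4K})^{-b}\ge2^{-b}e^{-c_2Na^2/2}\ge e^{-c_2Na^2}, \tag{25}
$$

again for $Na^2$ large.

Now reveal, one block after another, whether the block is good and what values $\sigma$ takes on it. Both (23) and (25) hold conditionally on the earlier blocks. The two models can thus be sampled jointly so that $\sigma$ vanishes on every block which is not good.

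In this joint sampling $\rho_z\ge a\sigma_z$ throughout $R$, and so $2N\kappa\rho_z\rho_{z'}\ge K\sigma_z\sigma_{z'}$. We use (13), lower the couplings in $R$ to $K\sigma_z\sigma_{z'}$, and set all others to zero. Averaging gives

$$
{\cal G}_{xy}\ge a^2\,\langle\sigma_x\sigma_y\cos\theta_{xy}\rangle_{\rm aux}. \tag{26}
$$

In the case at hand, Wells' inequality states that

$$
\langle\sigma_x\sigma_y\cos\theta_{xy}\rangle_{\rm aux}\ge\tfrac14\langle\cos\theta_{xy}\rangle^{\rm XY}_{K/4}, \tag{27}
$$

both models being defined on $R$. We recall its short proof. The difference of the two sides is a positive multiple of

$$
\sum_\sigma\int d\theta\,d\theta'\left(\sigma_x\sigma_y\cos\theta_{xy}-\tfrac14\cos\theta'_{xy}\right)\exp\Big[K\sum_{\langle zz'\rangle}\left(\sigma_z\sigma_{z'}\cos\theta_{zz'}+\tfrac14\cos\theta'_{zz'}\right)\Big].
$$

Expand the exponential and apply repeatedly the identity

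$$
uw\pm u'w'=\tfrac12\left[(u+u')(w\pm w')+(u-u')(w\mp w')\right].
$$

Every term becomes a positive multiple of an integral (11), times single-site sums

$$
\sum_{\sigma=0,1}(\sigma+\tfrac12)^k(\sigma-\tfrac12)^l=2^{-k-l}\left[3^k+(-1)^l\right]\ge0.
$$

This proves (27).

We combine (26) and (27), let $L\to\infty$, and then let $R$ exhaust the plane. Since $a^2$ is a constant times $\kappa^{2d}$, we arrive at (8) with $p=2d+1$. This proves (A).

We turn to the high-temperature side. An integration by parts in $\bar\phi_x$ gives the Schwinger-Dyson equation

$$
(Q{\cal G})_{xz}=\frac{\delta_{xz}}N+\left\langle\bar\phi_z\,W^{-1}\frac{\partial W}{\partial\bar\phi_x}\right\rangle. \tag{28}
$$

Here $W^{-1}$ merely cancels one factor of $W^N$. Every monomial has a non-negative Gaussian average, so the last term can be estimated by bounding $\partial W/\partial\bar\phi_x$ coefficient by coefficient. We denote such a bound by $\preceq$.

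Put $\gamma_{xy}=|G_{xy}|$ and $\Pi_{xy}=\gamma_{xy}^2$. The propagator on the torus is a sum of images of the infinite-volume one, so the row sums of $\gamma$ are at most $g$. The row sums of $\Pi$ equal $[(-D^2)^{-1}]_{xx}\equiv\lambda_0^L$, which tends to $\lambda_0(T)$ as $L\to\infty$.

Expanding a minor along the column $x\in Y$ and using the Schwarz inequality, we have

$$
(\det G_{X,Y})^2\le\Big(\sum_{y'\in X}\gamma_{xy'}\Big)\sum_{y\in X}\gamma_{xy}\,(\det G_{X\setminus y,\,Y\setminus x})^2. \tag{29}
$$

We insert this in (4) in two ways. Bounding the first factor by $g$, and exchanging the roles of $\phi$ and $\bar\phi$, gives

$$
\frac{\partial W}{\partial\phi_{y'}}\preceq g\sum_{x'}\gamma_{y'x'}\,\bar\phi_{x'}W. \tag{30}
$$

Separating instead the term $y'=y$ from the rest gives

$$
\frac{\partial W}{\partial\bar\phi_x}\preceq\sum_y\Pi_{xy}\phi_yW+\sum_{y,y'}\gamma_{xy}\gamma_{xy'}\,\phi_y\phi_{y'}\frac{\partial W}{\partial\phi_{y'}}. \tag{31}
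$$

From (28), (30) and (31),

$$
(Q{\cal G})_{xz}\le\frac{\delta_{xz}}N+(\Pi{\cal G})_{xz}+g\sum_{y,y',x'}\gamma_{xy}\gamma_{xy'}\gamma_{y'x'}\langle\phi_y\phi_{y'}\bar\phi_{x'}\bar\phi_z\rangle. \tag{32}
$$

The term with $\Pi$ generates the leading-order chain of bubbles. The last term bounds all corrections to it.

To close (32) we use the following consequence of property (iii), derived in the Appendix:

$$
\langle\phi_{x_1}\phi_{x_2}\bar\phi_{y_1}\bar\phi_{y_2}\rangle\le2\left({\cal G}_{x_1y_1}{\cal G}_{x_2y_2}+{\cal G}_{x_1y_2}{\cal G}_{x_2y_1}\right). \tag{33}
$$

Let $s=\max_x{\cal G}_{xx}$. By the Schwarz inequality, $s$ bounds every entry of $\cal G$. The four-point function in (32) is then at most $2s({\cal G}_{yz}+{\cal G}_{y'z})$, and

$$
(Q{\cal G})_{xz}\le\frac{\delta_{xz}}N+\left[(\Pi+4g^3s\,\gamma)\,{\cal G}\right]_{xz}. \tag{34}
$$

Put $\chi=\max_x\sum_z{\cal G}_{xz}$ and $\tau=\lambda-\lambda_0^L$. Summing (34) over $z$ at a maximizing $x$ gives $(\tau-4g^4s)\chi\le1/N$. Since $0\le s\le\chi$, it follows that

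$$
(\tau-4g^4s)\,s\le1/N. \tag{35}
$$

If $\tau>4g^2/\sqrt N$, this forbids the value $s=\tau/(8g^4)$. At fixed $L$, $N$, $\kappa$ and $T$, the quantity $s$ is continuous in $\lambda$ and vanishes as $\lambda\to\infty$. It cannot cross the forbidden value, and so

$$
s<\frac\tau{8g^4}\qquad{\rm whenever}\qquad\tau>\frac{4g^2}{\sqrt N}. \tag{36}
$$

Under (10) this condition holds for all large $L$.

Finally, define $\|A\|_m=\max_x\sum_ze^{m|x-z|}|A_{xz}|$, using the distance on the torus. Eqs. (34) and (36) give

$$
\left[\lambda-6\kappa(e^m-1)-\|\Pi\|_m-\frac\tau{2g}\|\gamma\|_m\right]\|{\cal G}\|_m\le\frac1N. \tag{37}
$$

At $m=0$ the bracket is at least $\tau/2$. Because $G$ decays exponentially, the bracket remains above $\tau/4$ for some $m>0$ independent of $L$. Hence

$$
{\cal G}_{xz}\le\frac4{N\tau}\,e^{-m|x-z|}, \tag{38}
$$

which proves (B). By (5), $\cal P$ decays exponentially as well.

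## V. CONCLUSIONS

We have shown that a lattice regularization of the relativistic BCS model in 2+1 dimensions has algebraic pair order at finite $N$ and non-zero temperature. The full fermion determinant and all fluctuations of the order parameter were retained.

The bounds on the two sides of the transition meet as $N\to\infty$. At each lattice temperature, any boundary in $\lambda$ between the algebraic and exponential régimes tends to $\lambda_0(T)$, and it can exceed that value by at most $4g^2/\sqrt N$. The intermediate phase described in Ref. 3, with a gap but no phase coherence, must therefore shrink away in this limit. If $N\to\infty$ is followed by $\lambda\to\lambda_c$, Eq. (7) gives $2v_0/T_c\to4\log2$.

The results have definite limits. Statement (A) needs $\kappa>0$, because the XY factor in (13) comes from the range of the vertex. This range may vanish as $N$ grows, but the strictly local vertex is covered only by (B). The coupling $J$ is a crude lower bound which omits the stiffness induced by the fermions.

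The threshold $N_1$ is large and is not uniform in the cutoff. We thus make no claim about the continuum limit at fixed $N$, or about the values of $2v_0/T_c$ proposed in Ref. 3 for small $N$. Nor have we derived an upper bound on $\cal G$ below $T_0$, or a bound on the Meissner kernel.

At non-zero chemical potential the determinant still has non-negative coefficients and the half-plane property, but it is no longer real. Extending (16) to that case would be the natural next step towards a proof for a generic Fermi surface.

## APPENDIX

Here we derive (33). The use of the Lee-Yang property to bound higher correlations goes back to Newman.$^{17}$ The first step below is a special case of a lemma of Lieb and Sokal,$^{18}$ and the second is a form of the Rayleigh inequality for stable polynomials.$^{19}$

Let $\cal H$ be the region in which all variables have positive real part, and let $F$ be a polynomial with no zeros in $\cal H$. Factorizing $F$ in one variable $z_a$ shows that

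$$
{\rm Re}\,(\partial_aF/F)\ge0\quad{\rm in}\ {\cal H}. \tag{A.1}
$$

Suppose also that $F$ has non-negative coefficients and that $\partial_aF\not\equiv0$. The left side of (A.1) is then positive at real points of $\cal H$, and by the minimum principle it is positive throughout $\cal H$. In particular $\partial_aF$ has no zeros there, so it obeys (A.1) as well. For $\epsilon\ge0$, the ratio

$$
\frac{F+\epsilon\,\partial_a\partial_bF}{\partial_aF}=\frac F{\partial_aF}+\epsilon\,\frac{\partial_b(\partial_aF)}{\partial_aF} \tag{A.2}
$$

therefore has positive real part. Hence $1+\epsilon\,\partial_a\partial_b$ preserves both the absence of zeros in $\cal H$ and the sign of the coefficients. This is trivially true also when $\partial_aF\equiv0$.

Since $C_{xy}\ge0$, the polynomial

$$
{\cal Z}(u,u')=\exp\Big(\frac1N\sum_{x,y}C_{xy}\frac{\partial}{\partial u_x}\frac{\partial}{\partial u'_y}\Big)\,W(u,u')^N \tag{A.3}
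$$

is a limit of products of such operators acting on $W^N$. Its constant term is positive. By (ii), (iii) and Hurwitz's theorem, it has no zeros in $\cal H$.

The same is then true of $H(j,k)={\cal Z}(Ck/N,Cj/N)$. Shifting the Gaussian integration variables gives

$$
\langle e^{j\cdot\phi+k\cdot\bar\phi}\rangle=e^{jCk/N}\,H(j,k)/H(0,0). \tag{A.4}
$$

Every monomial of $H$ has equal degrees in $j$ and $k$. Consequently $H(j,0)$ is a positive constant, and $\partial_{k_{y_1}}\log H$ at $k=0$ is a real linear form in $j$. For the same reason,

$$
\partial_{k_{y_1}}\partial_{k_{y_2}}\log H\,\Big|_{k=0}=-\frac12\sum_{x,x'}V_{xx'}\,j_xj_{x'}, \tag{A.5}
$$

where, by (A.4),

$$
V_{xx'}={\cal G}_{xy_1}{\cal G}_{x'y_2}+{\cal G}_{xy_2}{\cal G}_{x'y_1}-\langle\phi_x\phi_{x'}\bar\phi_{y_1}\bar\phi_{y_2}\rangle. \tag{A.6}
$$

Take $j=ir$ with $r$ real, and let $k$ have a single component $k_{y_2}=t\ge0$, with $t$ small. This point lies in the closure of $\cal H$, and $H\ne0$ there. By (A.1) and continuity, ${\rm Re}\,\partial_{k_{y_1}}\log H\ge0$, with equality at $t=0$. Its derivative with respect to $t$ at $t=0$ is thus non-negative. By (A.5) this derivative equals $\frac12\sum V_{xx'}r_xr_{x'}$, so $V$ is positive semidefinite.

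All moments are non-negative, and so $V_{xx}\le2{\cal G}_{xy_1}{\cal G}_{xy_2}$. It follows that

$$
|V_{x_1x_2}|\le\sqrt{V_{x_1x_1}V_{x_2x_2}}\le2\sqrt{{\cal G}_{x_1y_1}{\cal G}_{x_2y_2}\,{\cal G}_{x_1y_2}{\cal G}_{x_2y_1}}\le{\cal G}_{x_1y_1}{\cal G}_{x_2y_2}+{\cal G}_{x_1y_2}{\cal G}_{x_2y_1}. \tag{A.7}
$$

Inserting this in (A.6) yields (33).
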